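\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Rigidity and collapse for noncommutative function algebras on operator balls}
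\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L52, 47L55, 46L07, 47A48}
\keywords{Noncommutative function algebra, noncommutative operator ball, operator space, transfer function realization}

\begin{abstract}
Let $E$ and $F$ be finite-dimensional operator spaces. Scherer, Shalit, Shamovich and Suryawanshi proved that $E$ and $F$ are completely isometric whenever the noncommutative (NC) ball algebras $A(\bB_E)$ and $A(\bB_F)$ are completely boundedly isomorphic. We reach the same conclusion from an arbitrary isomorphism of algebras, and from an arbitrary weak-$*$ homeomorphic isomorphism of $H^\infty(\bB_E)$ onto $H^\infty(\bB_F)$. We then show that the weak-$*$ hypothesis cannot be removed, either from this result or from their classification by similarity envelopes: the algebras of bounded NC functions on the NC polydiscs of dimensions $2,3,4,\ldots$ are all completely isometrically isomorphic. More generally, we classify the algebras $H^\infty(\bB_E)$ with $E$ injective. Each row space and each column space is determined by its algebra, and all the remaining injective spaces give one and the same operator algebra.
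\end{abstract}

\maketitle

\section{Introduction}

How much of a domain can be recovered from an algebra of analytic functions on it, and how much structure must one keep on the algebra in order to recover it? For the open unit ball $\bB_E$ of a finite-dimensional operator space $E$ there are two algebras to ask about: the algebra $H^\infty(\bB_E)$ of bounded noncommutative (NC) functions, and the closure $A(\bB_E)$ of the free polynomials in it. They carry matrix norms, and the first also carries a weak-$*$ topology. The goal of this paper is to find out which of these structures are needed to recover $E$.

For subvarieties of the row ball, the isomorphism problem was studied in \cite{SSS1,SSS2}. General operator balls were treated in \cite{SaSh1,SaSh2}, up to completely isometric isomorphism. The starting point for our work is the paper \cite{SSSS} of Scherer, Shalit, Shamovich and Suryawanshi. They showed that the algebras of bounded NC functions on two varieties are weak-$*$ homeomorphically isomorphic exactly when the similarity envelopes of the varieties are bi-Lipschitz biholomorphic. For full balls they found that a \emph{completely bounded} isomorphism $A(\bB_E)\to A(\bB_F)$ forces $E$ and $F$ to be completely isometric \cite[Theorem 7.1]{SSSS}. Tornes \cite{Tornes} had obtained this when the isomorphism is the identity map. From a bounded isomorphism, the argument in \cite{SSSS} yields only an isometry of the underlying normed spaces.

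In Section \ref{sec:rigid} we remove every continuity assumption from this rigidity theorem. Theorem \ref{thm:rigid} says that the following are equivalent:
\begin{enumerate}
\item $A(\bB_E)$ and $A(\bB_F)$ are isomorphic as algebras.
\item $H^\infty(\bB_E)$ and $H^\infty(\bB_F)$ are weak-$*$ homeomorphically isomorphic.
\item The similarity envelopes of $\bB_E$ and $\bB_F$ are $\delta_b$-bi-Lipschitz biholomorphic.
\item $E$ and $F$ are completely isometric.
\end{enumerate}
The proofs in \cite{SSSS,Tornes} rest on estimates for homogeneous matrix polynomials. Homogeneous scalar polynomials cannot serve in their place, since they have the same norms on the row ball and on the column ball. We show that a single numerical parameter accounts for this failure, and we detect that parameter with a nonhomogeneous polynomial.

One would like to delete the words ``weak-$*$ homeomorphically'' from (2). They are not needed for homogeneous subvarieties of the row ball \cite{SSS2}. For other balls, the restriction to weak-$*$ continuous maps is discussed in \cite{SaSh2}, and \cite[Section 9]{SSSS} raises the possibility that all isomorphisms preserve point evaluations, which would make it unnecessary. We show that it is necessary. By Theorem \ref{thm:class}, if $E$ and $F$ are injective and neither is a row or a column space, then $H^\infty(\bB_E)$ and $H^\infty(\bB_F)$ are completely isometrically isomorphic. For the NC polydiscs this reads
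\[
H^\infty(\fD_2)\cong H^\infty(\fD_3)\cong H^\infty(\fD_4)\cong\cdots .
\]
Row and column spaces, on the other hand, are determined by the abstract algebra $H^\infty(\bB_E)$.

The construction was suggested by \cite[Example 3.5]{SSSS}, where a representation of $H^\infty(\fD_2)$ kills the coordinates but not a certain rational function vanishing at the origin. In Sections \ref{sec:absorb} and \ref{sec:examples} we produce a sequence of functions that behave exactly like additional independent variables. Once there are infinitely many variables, one more can be absorbed by shifting. Section \ref{sec:class} completes the classification in the injective case. We do not classify the abstract algebras $H^\infty(\bB_E)$ for non-injective $E$.

\subsection*{AI disclosure} The arguments and the text of this paper were produced by an AI system.

\section{Preliminaries}

\subsection{Background on NC function algebras}

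Let $E$ be an operator space structure on $\bC^d$. A matrix over $E$ is a tuple $X=(X_1,\ldots,X_d)$ of scalar matrices of a common, possibly rectangular, size, and $\|X\|_E$ denotes its norm. The \emph{NC operator ball} $\bB_E$ consists of the square tuples with $\|X\|_E<1$. The row space $M_{1,d}$ gives the row ball $\fB_d$, and $\bC\oplus_\infty\cdots\oplus_\infty\bC$ gives the NC polydisc $\fD_d$. The column space is $M_{d,1}$. We count $\bC$ as both a row and a column space.

For a matrix $f$ of NC functions, put $\|f\|_E=\sup_{X\in\bB_E}\|f(X)\|$. Every $f\in H^\infty(\bB_E)$ is the sum of its Taylor series $\sum_w c_wZ^w$ on $\bB_E$ \cite{KVV}. The algebra $H^\infty(\bB_E)$ is a dual space, and on bounded sets weak-$*$ convergence is pointwise convergence \cite[Section 3]{SaSh2}. Equivalently, it is convergence of each Taylor coefficient. The polynomials are weak-$*$ dense.

We write $\widetilde{\bB}_E$ for the set of tuples jointly similar to a point of $\bB_E$. Each such tuple $X$ defines an evaluation homomorphism $\Phi_X$, and $\delta_b(X,Y)=\|\Phi_X-\Phi_Y\|$ is a metric on each level. We need the following results from \cite{SSSS}, which are Theorems 5.2, 5.3 and 5.7 and Corollary 9.4 there, specialized to balls.

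\begin{theorem}[\cite{SSSS}]\label{thm:known}
For finite-dimensional operator spaces $E$ and $F$, the following are equivalent:
\begin{enumerate}
\item[(a)] There is a bounded isomorphism $A(\bB_E)\to A(\bB_F)$.
\item[(b)] There is a bounded isomorphism $A(\bB_E)\to A(\bB_F)$ which maps, for each $n$, the homogeneous polynomials of degree $n$ onto those of degree $n$.
\item[(c)] There is a weak-$*$ homeomorphic isomorphism $H^\infty(\bB_E)\to H^\infty(\bB_F)$.
\item[(d)] There is a $\delta_b$-bi-Lipschitz NC biholomorphism $\widetilde{\bB}_F\to\widetilde{\bB}_E$.
\end{enumerate}
\end{theorem}

The next lemma is routine.

\begin{lemma}\label{lem:ss}
If $h\in H^\infty(\bB_E)$ and $h(X)$ is nilpotent for all $X\in\bB_E$, then $h=0$. Consequently, every algebra isomorphism from a Banach algebra onto $A(\bB_E)$ or $H^\infty(\bB_E)$ is bounded.
\end{lemma}

\begin{proof}
Clearly $h(0)=0$. Suppose that $h\neq0$, and let $h_k$ be its lowest nonzero homogeneous part. Then $h_k(X)=\lim_{t\to0}t^{-k}h(tX)$ is nilpotent for every $X$. Pick a word $w=j_1\cdots j_k$ with $c_w\ne0$. On $\ell^2(\mathbb Z_k)$ let $X_j\delta_t=\delta_{t-1}$ if $j=j_t$, and $X_j\delta_t=0$ otherwise. Then $h_k(X)\delta_k=c_w\delta_k$, a contradiction.

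Elements of the radical are quasinilpotent, so both algebras are semisimple. By Johnson's theorem \cite{Johnson}, a homomorphism from a Banach algebra onto a semisimple Banach algebra is continuous.
\end{proof}

\subsection{Background on realizations}\label{subsec:real}

By a theorem of Smith \cite{Smith}, the finite-dimensional injective operator spaces are the finite $\ell^\infty$-sums $E=\bigoplus_{i\in I}M_{p_i,q_i}$. A point of $\bB_E$ is then a family $Z=(Z_i)_{i \in I}$ with $Z_i\in M_{p_i,q_i}\otimes M_n$ and $\|Z\|:=\sup_i\|Z_i\|<1$. In the following definitions $I$ may also be countably infinite.

A \emph{state space} is a family $\cH=(\cH_i)_{i\in I}$ of Hilbert spaces. A \emph{morphism} $T\colon\cK\to\cH$ is a uniformly bounded family of operators $T_i\colon\cK_i\to\cH_i$. Subspaces, direct sums, adjoints, and tensor products with a Hilbert space are taken componentwise. Put
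\[
\cH^+=\bigoplus_i\bC^{q_i}\otimes\cH_i,\qquad \cH^-=\bigoplus_i\bC^{p_i}\otimes\cH_i,\qquad T^\pm=\bigoplus_i 1\otimes T_i .
\]
A point $Z$ acts from $\cH^+\otimes\bC^n$ to $\cH^-\otimes\bC^n$ as $\bigoplus_i Z_i\otimes1$. From now on we suppress the factor $\bC^n$. A \emph{colligation} is a contraction
\[
V=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\colon\cH^-\oplus\bC^m\to\cH^+\oplus\bC^{m'} .
\]
We call $A$ its \emph{state operator}, and $f_V(Z)=D+CZ(1-AZ)^{-1}B$ its \emph{transfer function}. Thus $y=f_V(Z)u$ is determined by the equation
\begin{equation}\label{eq:state}
V(Zx\oplus u)=x\oplus y,\qquad x\in\cH^+ .
\end{equation}
This gives $\|y\|^2\le\|u\|^2-(1-\|Z\|^2)\|x\|^2$, so $f_V$ is contractive. Conversely, the realization theorem \cite{BGM,AM,BMV} says that \emph{for finite $I$, every rectangular matrix over $H^\infty(\bB_E)$ of norm at most $1$ is the transfer function of a colligation}.

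We also use a standard criterion. The function $f_V$ vanishes identically if $D=0$ and there is a closed subspace $\cS$ of $\cH$ such that
\begin{equation}\label{eq:zero}
\ran B\subseteq\cS^+,\qquad A\cS^-\subseteq\cS^+,\qquad C\cS^-=0 .
\end{equation}
For finite $I$ the converse holds as well. Indeed, the nonconstant Taylor coefficients of $f_V$ are the operators $Ce_1Ae_2\cdots Ae_nB$, where $e_1,\ldots,e_n$ are matrix units of $E$. Let $\cS_i$ be the closed span of the $q_i$ coordinates in $\cH_i$ of all vectors $Bu$ and $Ae_2\cdots Ae_nBu$. Then $\cS^-$ is the closed span of the vectors $e_1Ae_2\cdots Ae_nBu$, and \eqref{eq:zero} holds when $f_V=0$.

\section{Rigidity of NC ball algebras}\label{sec:rigid}

Call $L(Z)=\sum_jL_j\otimes Z_j$, with rectangular matrix coefficients, an \emph{$E$-pencil} if $\|L\|_E\le1$. For every rectangular tuple $X$, the norm $\|X\|_E$ is the supremum of $\|L(X)\|$ over square $E$-pencils. To see this, compress a concrete representation of $E$.

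\subsection{Extremal columns and rows}

We identify a $d$-tuple of columns of length $n$ with the $n\times d$ matrix having these columns. Likewise, a $d$-tuple of rows is a $d\times n$ matrix. The following lemma is an instance of the determinant method of Lewis \cite{Lewis}.

\begin{lemma}\label{lem:lewis}
Let $X_E$ and $X'_E$ maximize $|\det|$ on the closed unit balls of $M_{d,1}(E)$ and $M_{1,d}(E)$, respectively. Then the column $c$ and the row $r$ with entries
\[
c_i(Z)=d^{-1/2}\sum_j(X_E^{-1})_{ji}Z_j,\qquad r_i(Z)=d^{-1/2}\sum_j\big((X'_E)^{-1}\big)_{ij}Z_j
\]
are $E$-pencils.
\end{lemma}

\begin{proof}
Since $c(Y)\xi=c(Y\xi)$ for a vector $\xi$, it suffices to test $c$ on tuples of columns $Y$ with $\|Y\|_E\le1$. For these, $\|c(Y)\|^2=d^{-1}\tr T^*T$, where $T=YX_E^{-1}$.

Let $t>0$. The tuple of columns obtained by stacking $X_E$ on top of $\sqrt t\,Y$ has $E$-norm at most $\sqrt{1+t}$. Multiplying it on the left by a coisometry, we get the $d\times d$ matrix $(X_E^*X_E+tY^*Y)^{1/2}$. By the maximality of $X_E$,
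\[
\det(1+tT^*T)\le(1+t)^d .
\]
Differentiating at $t=0$ gives $\tr T^*T\le d$. The claim for $r$ is the same statement for the opposite operator space, whose norm is $X\mapsto\|(X_1^T,\ldots,X_d^T)\|_E$.
\end{proof}

\subsection{Equivalent norms on scalar polynomials}

\begin{proposition}\label{prop:scalar}
Let $E$ and $F$ be operator space structures on $\bC^d$. Suppose that there is a constant $K$ such that
\[
K^{-1}\|p\|_E\le\|p\|_F\le K\|p\|_E
\]
for all scalar free polynomials $p$. Then the identity map $E\to F$ is a complete isometry.
\end{proposition}

\begin{proof}
If $d=1$, test on the powers $Z^k$. Assume that $d\ge2$.

A \emph{chain} is a sequence of tuples $X^{(t)}\colon H_{t-1}\to H_t$, $1\le t\le l$, between finite-dimensional Hilbert spaces, with $H_0=H_l=\bC$ and $\|X^{(t)}\|_F\le1$. Its \emph{cyclic tuple} $Y$ acts on $H_0\oplus\cdots\oplus H_{l-1}$ and agrees with $X^{(t)}$ on $H_{t-1}$. This is a direct sum multiplied by a permutation, so $\|Y\|_F\le1$. Hence
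\begin{equation}\label{eq:chain}
\|p(Y)\|\le K\|p\|_E\qquad\text{for every scalar polynomial }p.
\end{equation}

\medskip\noindent\emph{Step 1: reduction to one parameter.}
Choose $X_E,X_E',X_F,X_F'$ as in Lemma \ref{lem:lewis}. We may multiply $X_E,X_F$ on the left and $X_E',X_F'$ on the right by unitaries. So we may assume that
\[
X_FX_E^{-1}=\diag(t_1,\ldots,t_d),\qquad (X'_E)^{-1}X'_F=\diag(t'_1,\ldots,t'_d),
\]
where both sequences are positive and nonincreasing. Let $u$ and $v$ be their geometric means. These depend only on the four maximal determinants, and interchanging $E$ and $F$ replaces them by $u^{-1}$ and $v^{-1}$.

The $E$-pencils $c$ and $r$ of Lemma \ref{lem:lewis} satisfy
\[
c_i(X_F)=d^{-1/2}t_ie_i,\qquad r_i(X'_F)=d^{-1/2}t'_ie_i^* .
\]
Let $Y$ be the cyclic tuple of the chain $X_F,X_F'$. Then $(rc)(Y)$ acts on $H_0$ as the scalar $d^{-1}\sum t_it_i'$. Applying \eqref{eq:chain} to all powers of $rc$, and using the inequality of arithmetic and geometric means, we get
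\[
uv\le d^{-1}\sum_it_it_i'\le1 .
\]
By symmetry $uv\ge1$. So equality holds, and $t_it_i'=1$ for all $i$. Both sequences are nonincreasing, and therefore $t_i=u$ and $t_i'=u^{-1}$ for all $i$.

\medskip\noindent\emph{Step 2: $u=1$.}
Fix $k\ge1$ and put $N=d^k$. For a word $w=i_1\cdots i_k$ let
\[
c_w=c_{i_k}\cdots c_{i_1},\qquad r_w=r_{i_1}\cdots r_{i_k},\qquad e_w=e_{i_1}\otimes\cdots\otimes e_{i_k}.
\]
The column $\mathbf c_k=(c_w)_w$ and the row $\mathbf r_k=(r_w)_w$ are products of $E$-pencils, so they have $E$-norm at most $1$.

Consider the chain that ascends from $\bC$ to $(\bC^d)^{\otimes k}$ by $k$ tuples of the form $1\otimes X_F$, and then descends to $\bC$ by $k$ tuples of the form $1\otimes X'_F$. Let $Y$ be its cyclic tuple, and let $\xi_0=1\in H_0$. Then
\begin{equation}\label{eq:updown}
c_w(Y)\xi_0=u^kN^{-1/2}e_w,\qquad r_w(Y)e_{w'}=u^{-k}N^{-1/2}\delta_{w,w'}\xi_0 .
\end{equation}
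Fix one word $w_0$ of length $k$, and define
\[
a=\sum_{w\ne w_0}r_wc_w,\qquad b=c_{w_0},\qquad p=b(1+a+\cdots+a^{N-1}).
\]
At every point of $\bB_E$ we have $a^*a+b^*b\le1$. Hence, for each vector $\xi$,
\[
\sum_{m<N}\|ba^m\xi\|^2\le\sum_{m<N}\big(\|a^m\xi\|^2-\|a^{m+1}\xi\|^2\big)\le\|\xi\|^2 .
\]
The Cauchy--Schwarz inequality gives $\|p\|_E\le\sqrt N$. On the other hand, \eqref{eq:updown} gives $a(Y)\xi_0=(1-1/N)\xi_0$, and so
\[
\|p(Y)\xi_0\|=u^kN^{-1/2}\sum_{m<N}(1-1/N)^m\ge(1-e^{-1})u^k\sqrt N .
\]
By \eqref{eq:chain}, the sequence $u^k$ is bounded. Thus $u\le1$, and by symmetry $u=1$.

\medskip\noindent\emph{Step 3: recovering the matrix norms.}
Put $\Omega_k=d^{-k/2}\sum_{|w|=k}e_w\otimes e_w$. Since $u=1$, equation \eqref{eq:updown} says that $\mathbf c_k$, evaluated along the ascending tuples, is the vector $\Omega_k$. Likewise $\mathbf r_k$, evaluated along the descending tuples, is the functional $\Omega_k^*$.

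Let $L$ be an $m\times m$ $E$-pencil, and let $X$ be an $n\times n$ tuple with $\|X\|_F\le1$. For $l\ge2$, regard $R=L(X)^{\otimes l}$ as an operator on $(\bC^m)^{\otimes l}\otimes(\bC^n)^{\otimes l}$. Then
\[
R=L^{(l)}(X^{(l)})\cdots L^{(1)}(X^{(1)}),
\]
where $L^{(t)}$ and $X^{(t)}$ are the ampliations of $L$ and $X$ acting in the $t$th tensor factor.

Call a vector \emph{flat} if it has the form $(\sigma\otimes\tau)\Omega_k$, where $k\geq 1$ and $\sigma,\tau$ are contractions into $(\bC^m)^{\otimes l}$ and $(\bC^n)^{\otimes l}$. Let $\xi=(\sigma\otimes\tau)\Omega_k$ and $\xi'=(\sigma'\otimes\tau')\Omega_{k'}$ be flat. The scalar polynomial
\[
p=\mathbf r_{k'}\,\sigma'^*L^{(l)}\cdots L^{(1)}\sigma\,\mathbf c_k
\]
satisfies $\|p\|_E\le1$. Form the chain consisting of $k$ ascending tuples, then the tuples $X^{(1)}\tau,X^{(2)},\ldots,X^{(l-1)},\tau'^*X^{(l)}$, and then $k'$ descending tuples. At its cyclic tuple, $p$ acts on $H_0$ as the scalar $\langle R\xi,\xi'\rangle$. Therefore $|\langle R\xi,\xi'\rangle|\le K$.

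An arbitrary unit vector has a Schmidt decomposition $\sum_{i\le n^l}s_ix_i\otimes y_i$ with $0\le s_i\le i^{-1/2}$. The part of this sum with $d^{k-1}\le i<d^k$ is $\sqrt d$ times a flat vector. Indeed, number the basis of $(\bC^d)^{\otimes k}$ as $e_1, \ldots, e_{d^k}$, put $\sigma e_i=d^{(k-1)/2}s_ix_i$ and $\tau e_i=y_i$ for these $i$, and let $\sigma$ and $\tau$ vanish on the other basis vectors. There are at most $1+l\log_dn$ such parts. We conclude that
\[
\|L(X)\|^l=\|R\|\le Kd\,(1+l\log_dn)^2 .
\]
Letting $l\to\infty$ gives $\|L(X)\|\le1$. Thus $\|X\|_E\le\|X\|_F$ for all $X$, and the reverse inequality follows by symmetry.
\end{proof}

\begin{remark}
Step 3 is modelled on the interconversion of entangled states in quantum information theory \cite{BBPS}, combined with a tensor power argument of the kind used in \cite{SSSS,Tornes}.
\end{remark}

\subsection{Classification}

\begin{theorem}\label{thm:rigid}
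For finite-dimensional operator spaces $E$ and $F$, the following are equivalent:
\begin{enumerate}
\item $A(\bB_E)$ and $A(\bB_F)$ are isomorphic as complex algebras.
\item There is a weak-$*$ homeomorphic isomorphism $H^\infty(\bB_E)\to H^\infty(\bB_F)$.
\item There is a $\delta_b$-bi-Lipschitz NC biholomorphism $\widetilde{\bB}_F\to\widetilde{\bB}_E$.
\item $E$ and $F$ are completely isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ss} and Theorem \ref{thm:known}, conditions (1), (2) and (3) are equivalent. Clearly (4) implies (1). Assume (1), and take an isomorphism $\beta$ as in Theorem \ref{thm:known}(b). It restricts to a bijection between the spaces of linear forms. So $\dim E=\dim F$, and after a linear change of coordinates in $F$ the map $\beta$ is the identity on polynomials. Since $\beta$ and $\beta^{-1}$ are bounded, Proposition \ref{prop:scalar} gives (4).
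\end{proof}

\begin{remark}
The theorem does not assert that a given isomorphism is completely bounded. It also does not pass to homogeneous subvarieties, where isometrically isomorphic algebras need not be completely boundedly isomorphic \cite[Examples 6.4 and 8.2]{SSSS}.

Proposition \ref{prop:scalar} has no one-sided version. Let $\bB_E=\fB_d$, and let $\bB_F$ be $s$ times the column ball, where $d^{-1/2}<s<1$. Summing over homogeneous parts gives $\|p\|_F\le(1-s)^{-1}\|p\|_E$, yet $\bB_F\not\subseteq\bB_E$.
\end{remark}

\section{Absorption of variables}\label{sec:absorb}

Throughout this section $E=\bigoplus_{i\in I}M_{p_i,q_i}$ with $I$ finite. Our goal is a criterion ensuring that $H^\infty(\bB_E)$ does not change when a summand is added to $E$.

\subsection{Rigid families}

Fix integers $a,b\ge1$. For $k\in\bN$, let $\cK_k$ be a state space and let $A_k\colon\cK_k^-\to\cK_k^+$ be a nonzero partial isometry with
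\[
\dim\ker A_k=a,\qquad\dim\ker A_k^*=b .
\]
Put $P_k=A_k^*A_k$. For a morphism $T\colon\cK_k\to\cK_l$ define
\[
\Delta_{lk}(T)=P_lT^-P_k-A_l^*T^+A_k .
\]
We call $(A_k)_{k\in\bN}$ a \emph{rigid family of shape $(a,b)$} if the following two conditions hold.
\begin{enumerate}
\item[(R1)] If $T\ge0$ and $\Delta_{kk}(T)\ge0$, then $\Delta_{kk}(T)=0$.
\item[(R2)] If $\Delta_{lk}(T)=0$, then $T$ is a scalar when $k=l$, and $T=0$ when $k\ne l$.
\end{enumerate}
Such families will be constructed in Section \ref{sec:examples}. For now we fix one, and identify $\ker A_k=\bC^a$ and $\ker A_k^*=\bC^b$. Let
\[
g_k(Z)=(1-P_k)Z(1-A_kZ)^{-1}\big|_{\bC^b} .
\]
This is the $a\times b$ transfer function of the unitary colligation $\kappa\oplus u\mapsto(A_k\kappa+u)\oplus(1-P_k)\kappa$. For this colligation $\|x\|\ge\|u\|$ in \eqref{eq:state}, so $\|g_k(Z)\|\le\|Z\|$.

Let $A\colon\cH^-\to\cH^+$ be a contraction. A \emph{copy of $A_k$ in $A$} is a morphism $J\colon\cK_k\to\cH$ such that
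\[
AJ^-P_k=J^+A_k .
\]
The copies of $A_k$ in $A$ form a closed linear space. This definition also makes sense when $\cH$ is a state space over a larger index set, if we extend $\cK_k$ by zero components.

\begin{lemma}\label{lem:copy}
Let $J$ and $J'$ be copies of $A_k$ and $A_l$ in a contraction $A$. Then $A$ is isometric on the range of $J^-P_k$. Moreover, $J'^*J$ is a scalar if $k=l$, and is zero if $k\ne l$.
\end{lemma}

\begin{proof}
By the definition of a copy,
\[
\Delta_{lk}(J'^*J)=(J'^-P_l)^*(1-A^*A)J^-P_k .
\]
For $J'=J$ the right-hand side is positive, so it vanishes by (R1). Thus $(1-A^*A)J^-P_k=0$, which is the first claim. It follows that $\Delta_{lk}(J'^*J)=0$ for every $J'$, and (R2) applies.
\end{proof}

In particular, the copies of $A_k$ in $A$ form a Hilbert space, with inner product given by $J'^*J=\langle J,J'\rangle1$.

\subsection{Reduced colligations}

Adjoin to $Z$ new variables $W_1,W_2,\ldots$ of shape $a\times b$, so that the index set becomes $I\sqcup\bN$. A colligation over $I\sqcup\bN$ is \emph{reduced} if its state operator contains no nonzero copy of any $A_k$. Let $\cR$ be the set of scalar multiples of the scalar-valued transfer functions of reduced colligations. We give matrices over $\cR$ the supremum norm over all points $(Z,W_1,W_2,\ldots)$ of norm less than $1$.

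\begin{proposition}\label{prop:reduced}
The set $\cR$ is an algebra, and the substitution
\[
(\Gamma\varphi)(Z)=\varphi\big(Z,g_1(Z),g_2(Z),\ldots\big)
\]
is a completely isometric isomorphism of $\cR$ onto $H^\infty(\bB_E)$.
\end{proposition}

\begin{proof}
\emph{Step 1: algebraic operations.}
Constant contractions are transfer functions of reduced colligations, with zero state space. The product of two transfer functions is the transfer function of the cascade of the two colligations, whose state operator has the form
\[
\begin{pmatrix}A'&B'C''\\0&A''\end{pmatrix}.
\]
The second component of a copy in this operator is a copy in $A''$. If that component vanishes, then the first is a copy in $A'$. So cascades of reduced colligations are reduced, and the same argument applies to direct sums.

It follows that the class of transfer functions of reduced colligations is closed under products, direct sums, averages, and passing to entries. Hence $\cR$ is an algebra, and $\Gamma$ is a completely contractive homomorphism into $H^\infty(\bB_E)$.

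\medskip\noindent\emph{Step 2: substitution on colligations.}
Let $\Theta$ be a colligation over $I\sqcup\bN$. Write its state space as $\cG=(\cH_0,\cN_1,\cN_2,\ldots)$, where $\cH_0$ is a state space over $I$. Define a state space over $I$ by
\begin{equation}\label{eq:split}
\cH=\cH_0\oplus\bigoplus_k\cK_k\otimes\cN_k .
\end{equation}
Our identifications of $\ker A_k$ and $\ker A_k^*$ give
\[
\cH^-=\cG^-\oplus\bigoplus_k\ran P_k\otimes\cN_k,\qquad \cH^+=\cG^+\oplus\bigoplus_k\ran A_k\otimes\cN_k .
\]
So $\Theta^\sharp=\Theta\oplus\bigoplus_k(A_k\otimes1)$ is a colligation over $I$. We claim that
\begin{equation}\label{eq:sharp}
f_{\Theta^\sharp}=\Gamma f_\Theta .
\end{equation}
Let $x$ solve \eqref{eq:state} for $\Theta^\sharp$. Let $x_k$ be its component in $\cK_k^+\otimes\cN_k$, and let $u_k$ be the part of $x_k$ in $\bC^b\otimes\cN_k$. Then $x_k=A_kZx_k+u_k$, so the part of $Zx_k$ in $\bC^a\otimes\cN_k$ is $g_k(Z)u_k$. The remaining equations are exactly \eqref{eq:state} for $\Theta$ at the point $(Z,g_1(Z),g_2(Z),\ldots)$. This proves \eqref{eq:sharp}.

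\medskip\noindent\emph{Step 3: every colligation $V$ over $I$ equals $\Theta^\sharp$ for some reduced $\Theta$.}
Let $\cH$ be the state space of $V$, and let $\cN_k$ be the Hilbert space of copies of $A_k$ in its state operator. By Lemma \ref{lem:copy}, the maps $\kappa\otimes J\mapsto J\kappa$ embed the spaces $\cK_k\otimes\cN_k$ isometrically in $\cH$, with mutually orthogonal ranges. This gives a decomposition \eqref{eq:split}.

The state operator maps $\bigoplus_k\ran P_k\otimes\cN_k$ isometrically onto $\bigoplus_k\ran A_k\otimes\cN_k$, acting as $\bigoplus_kA_k\otimes1$. Since $V$ is a contraction, it acts in the same way on the first of these spaces. For the same reason it maps the orthogonal complement of the first into that of the second. Thus $V=\Theta^\sharp$ for a colligation $\Theta$.

A copy in the state operator of $\Theta$ has range in $\cH_0$. It is also a copy in the state operator of $V$, so its range is orthogonal to $\cH_0$. Hence it is zero, and $\Theta$ is reduced.

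\medskip\noindent\emph{Step 4: $\Gamma$ is injective.}
Let $\Theta$ be reduced, and let $A$ be the state operator of $\Theta^\sharp$. For $\nu\in\cN_k$, the map $\kappa\mapsto\kappa\otimes\nu$ is a copy of $A_k$ in $A$. There are no others. Indeed, by Lemma \ref{lem:copy}, a copy of $A_k$ orthogonal to all of these has range in $\cH_0$. It is then a copy in the state operator of $\Theta$, and so it vanishes.

Now suppose that $\Gamma f_\Theta=0$. By \eqref{eq:sharp} we have $D=0$, and there is a subspace $\cS$ of $\cH$ satisfying \eqref{eq:zero} for $\Theta^\sharp$. Let $\Pi$ be the projection of $\cH$ onto $\cS^\perp$. Then $\Pi^+A=\Pi^+A\Pi^-$. If $J$ is a copy of $A_k$ in $A$, then
\[
(\Pi^+A)(\Pi J)^-P_k=\Pi^+AJ^-P_k=(\Pi J)^+A_k .
\]
So $\Pi J$ is a copy of $A_k$ in the contraction $\Pi^+A$. By Lemma \ref{lem:copy}, $\Pi^+A$ is isometric on the range of $(\Pi J)^-P_k$. Since $A$ is a contraction, $A$ and $\Pi^+A$ agree on that range. Therefore $\Pi J$ is a copy of $A_k$ in $A$ itself.

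By the description of the copies, $\Pi$ leaves each $\cK_k\otimes\cN_k$ invariant and acts there as $1\otimes\Pi_k$ for some projection $\Pi_k$. Being selfadjoint, $\Pi$ also leaves $\cH_0$ invariant. Hence
\[
\cS=\cS_0\oplus\bigoplus_k\cK_k\otimes\cS_k
\]
for closed subspaces $\cS_0\subseteq\cH_0$ and $\cS_k\subseteq\cN_k$. The subspace $\cS'=(\cS_0,\cS_1,\cS_2,\ldots)$ of $\cG$ has $(\cS')^\pm=\cS^\pm\cap\cG^\pm$. It therefore satisfies \eqref{eq:zero} for $\Theta$, and $f_\Theta=0$.

\medskip\noindent\emph{Conclusion.}
Let $f$ be a matrix over $H^\infty(\bB_E)$ of norm at most $1$. By the realization theorem, Step 3 and \eqref{eq:sharp}, we have $f=\Gamma f_\Theta$ with $\Theta$ reduced. The entries of $f_\Theta$ lie in $\cR$, and $\|f_\Theta\|\le1$. So the injective complete contraction $\Gamma$ maps the closed unit ball onto the closed unit ball at every matrix level.
\end{proof}

\begin{theorem}\label{thm:absorb}
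If $E$ admits a rigid family of shape $(a,b)$, then $H^\infty(\bB_E)$ is completely isometrically isomorphic to $H^\infty(\bB_{E\oplus_\infty M_{a,b}})$.
\end{theorem}

\begin{proof}
Denote the variable of the new summand by $W_0$. Extending each $\cK_k$ by a zero component, we obtain a rigid family for $E\oplus_\infty M_{a,b}$. Proposition \ref{prop:reduced} identifies $H^\infty(\bB_{E\oplus_\infty M_{a,b}})$ with an algebra $\cR'$ of functions of $(Z,W_0,W_1,\ldots)$. It also identifies $H^\infty(\bB_E)$ with the algebra $\cR$ of functions of $(Z,W_1,W_2,\ldots)$.

In both cases a copy has nonzero components only over $I$. So relabelling the variables $W_k$ does not affect whether a colligation is reduced. The relabelling $W_{k+1}\mapsto W_k$ is thus a completely isometric isomorphism of $\cR$ onto $\cR'$.
\end{proof}

\section{Examples of rigid families}\label{sec:examples}

In both examples below, the state space is the same for all $k$, and its components that are not mentioned are zero. We fix pairwise distinct unimodular numbers $\omega_{k,n}$, for $k,n\in\bN$.

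\subsection{A summand that is neither a row nor a column}

\begin{example}\label{ex:one}
Suppose that $E$ has a summand $M_{p,q}$ with $p,q\ge2$. We show that $E$ admits rigid families of every shape $(a,b)$.

Let $S=\bN\times\mathbb Z_3$, and let the component of $\cK$ at this summand be $\ell^2(S)$. Then $\cK^-$ and $\cK^+$ have orthonormal bases $s^-_\mu=e_\mu\otimes\delta_s$ and $s^+_\nu=e_\nu\otimes\delta_s$, where $s\in S$, $\mu\le p$ and $\nu\le q$. For every $n$, let $A_k$ act by
\begin{gather*}
(n,0)^-_1\mapsto(n,1)^+_1,\qquad(n,1)^-_1\mapsto(n,2)^+_1,\qquad(n,2)^-_1\mapsto\omega_{k,n}\,(n,0)^+_2,\\
(n,1)^-_2\mapsto(n+1,1)^+_2,\qquad(n+1,2)^-_2\mapsto(n,2)^+_2 .
\end{gather*}
Infinitely many basis vectors remain unused on each side, among them all $(n,0)_2^-$ and all $(n,0)_1^+$. Set aside $a$ of them in $\cK^-$, on which $A_k$ is to vanish, and set aside $b$ of them in $\cK^+$. Let $A_k$ match the rest bijectively. Then $A_k$ is a partial isometry with the required kernel and cokernel.

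Draw an edge from $s$ to $s'$ whenever $A_k$ sends some $s_\mu^-$ to a nonzero multiple of some $(s')^+_\nu$. The displayed rules make this directed graph strongly connected. Write $T(s,s')=\langle T\delta_s,\delta_{s'}\rangle$. The diagonal entries of $\Delta_{kk}(T)$ on the range of $P_k$ are the numbers $T(s,s)-T(s',s')$, one for each edge $s\to s'$. If these are all nonnegative, then by strong connectivity they all vanish. A positive operator with zero diagonal is zero, so (R1) holds.

Now suppose that $\Delta_{lk}(T)=0$. Testing on the vectors $(n,j)_1^-$ and $(n',j')_1^-$ gives
\[
T\big((n,j),(n',j')\big)=
\begin{cases}
T\big((n,j+1),(n',j'+1)\big)&\text{if }j\ne2\text{ and }j'\ne2,\\
\omega_{k,n}\overline{\omega_{l,n'}}\,T\big((n,0),(n',0)\big)&\text{if }j=j'=2,\\
0&\text{otherwise.}
\end{cases}
\]
If $j\ne j'$, iteration leads to the last case, so the entry is zero. If $j=j'$, three iterations show that the entry equals $\omega_{k,n}\overline{\omega_{l,n'}}$ times itself, so it is zero unless $(k,n)=(l,n')$. Thus $T=0$ when $k\ne l$. When $k=l$, the operator $T$ is diagonal, and its diagonal is constant along edges, so $T$ is a scalar. This proves (R2).
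\end{example}

\subsection{Two summands}

\begin{example}\label{ex:two}
Suppose that $E$ has at least two summands. We show that $E$ admits a rigid family of some shape $(a,b)$ with $a,b\ge2$.

Let $\pi$, $\pi'$ and $\pi''$ be the projections of $\bC^2$ onto the lines spanned by $(1,0)$, $(1,1)$ and $(1,i)$. On $\bC^4=\bC^2\otimes\bC^2$ define
\begin{gather*}
\chi_1=\pi\otimes1,\qquad\chi_2=\chi_3=\chi_4=1,\qquad\chi_5=0,\qquad\chi_6=1\otimes\pi',\qquad\chi_7=\pi'\otimes1,\\
P=\pi''\otimes1,\qquad U_k=\pi''\otimes\diag(\omega_{k,1},\omega_{k,2}).
\end{gather*}
Let $\cL=\bigoplus_{t=1}^7\bC^4$ and $\chi=\bigoplus_t\chi_t$. Let the components of $\cK$ at two of the summands of $E$ be $\ran\chi$ and $\ker\chi$. A morphism $\cK\to\cK$ is then a block matrix $T=(T_{st})$ on $\cL$ such that
\begin{equation}\label{eq:colors}
\chi_sT_{st}=T_{st}\chi_t .
\end{equation}
Embed $\cL$ in $\cK^+$ and in $\cK^-$ by tensoring each component with the first basis vector. Then $T^\pm$ restricts to $T$ on $\cL$. Define $A_k$ to be zero on $\cK^-\ominus\cL$, and on $\cL$ by
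\[
A_k(\xi_1,\ldots,\xi_7)=(U_k\xi_7,\xi_1,\ldots,\xi_6).
\]
This is a partial isometry. Its kernel and cokernel have finite dimensions $a,b\ge2$, which do not depend on $k$. For $s,t\le6$, the blocks of $\Delta=\Delta_{lk}(T)$ are
\begin{align*}
\Delta[s,t]&=T_{st}-T_{s+1,t+1},&\Delta[s,7]&=T_{s7}P-T_{s+1,1}U_k,\\
\Delta[7,t]&=PT_{7t}-U_l^*T_{1,t+1},&\Delta[7,7]&=PT_{77}P-U_l^*T_{11}U_k .
\end{align*}

Let $k=l$. The compression of $P$ to the range or to the kernel of $\chi_1$ is half the identity, and the same holds for $\chi_7$. By \eqref{eq:colors}, it follows that $\tr\Delta[7,7]=\frac12(\tr T_{77}-\tr T_{11})$. Hence
\[
\sum_{t\le6}\tr\Delta[t,t]+2\tr\Delta[7,7]=0 .
\]
So $\Delta\ge0$ forces $\Delta=0$, and (R1) holds.

Now let $k,l$ be arbitrary, and suppose that $\Delta=0$. Then $T_{st}=R_{s-t}$ depends only on $s-t$. By \eqref{eq:colors} we have $T_{5t}=T_{t5}=0$ for $t=2,3,4$, so $R_m=0$ for $1\le|m|\le3$. For $s\le3$ it follows that $T_{s7}P=R_sU_k=0$, and then $T_{s7}\chi_7P=0$ by \eqref{eq:colors}. The ranges of $P$ and $\chi_7P$ span $\bC^4$, so $T_{s7}=0$. In the same way $T_{7t}=0$ for $t\le3$. Thus $R_m=0$ for all $m\ne0$.

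Finally, $R_0$ commutes with $\chi_1$, $\chi_7$ and $\chi_6$. Therefore $R_0=1\otimes R$, where $R\in M_2$ commutes with $\pi'$. The equation $\Delta[7,7]=0$ reads $R_{mn}=\overline{\omega_{l,m}}\,\omega_{k,n}R_{mn}$. If $k\ne l$, this gives $R=0$. If $k=l$, then $R$ is diagonal and commutes with $\pi'$, so it is a scalar. This proves (R2).
\end{example}

\section{Classification of algebras of bounded NC functions}\label{sec:class}

\subsection{Rows and columns}

The automatic continuity in the next proposition is known when both balls are row balls \cite{DP,SSS2}. We adapt the usual argument so that the second ball may be arbitrary.

\begin{proposition}\label{prop:row}
Let $E$ be a row or a column space, and let $F$ be any finite-dimensional operator space. Every algebra isomorphism $\alpha\colon H^\infty(\bB_E)\to H^\infty(\bB_F)$ is a weak-$*$ homeomorphism. If one exists, then $E$ and $F$ are completely isometric.
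\end{proposition}

\begin{proof}
Transposing all matrices replaces $E$ and $F$ by their opposites, and the algebras by their opposites. So we may assume that $\bB_E=\fB_d$. We use two facts from \cite{DP}. First, every conformal automorphism of the Euclidean ball is induced by a weak-$*$ homeomorphic automorphism of $H^\infty(\fB_d)$. Second, for every $n$, each $f\in H^\infty(\fB_d)$ can be written as
\begin{equation}\label{eq:gleason}
f=\sum_{|w|<n}c_wZ^w+\sum_{|w|=n}Z^wf_w,\qquad f_w\in H^\infty(\fB_d).
\end{equation}

By Lemma \ref{lem:ss}, $\alpha$ is bounded. Put $\lambda=(\alpha(Z_j)(0))_j\in\bC^d$. If $\ell$ is a linear form of norm $1$, then $h=\alpha(\ell)$ has spectral radius at most $1$, and $h(0)=\ell(\lambda)$. Thus $\|\lambda\|_2\le1$.

Suppose that $\|\lambda\|_2=1$, and choose $\ell$ with $\ell(\lambda)=1$. On the $n$th level of $\bB_F$, the holomorphic function $n^{-1}\tr h(X)$ has modulus at most $1$ and equals $1$ at the origin. It is therefore constant, so all the eigenvalues of $h(X)$ equal $1$. Lemma \ref{lem:ss} gives $h=1$, which contradicts the injectivity of $\alpha$.

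Hence $\|\lambda\|_2<1$, and after composing with an automorphism we may assume that $\lambda=0$. By \eqref{eq:gleason}, the Taylor coefficients of $\alpha(f)$ of degree less than $n$ are then fixed linear combinations of the numbers $c_w$ with $|w|<n$. So $\alpha$ is weak-$*$ continuous on bounded sets. By the Krein--Smulian theorem it is weak-$*$ continuous, and being invertible it is a weak-$*$ homeomorphism. The last assertion follows from Theorem \ref{thm:rigid}.
\end{proof}

\subsection{Injective balls}

\begin{theorem}\label{thm:class}
For finite-dimensional injective operator spaces $E$ and $F$, the following are equivalent:
\begin{enumerate}
\item $H^\infty(\bB_E)$ and $H^\infty(\bB_F)$ are isomorphic as complex algebras.
\item $H^\infty(\bB_E)$ and $H^\infty(\bB_F)$ are completely isometrically isomorphic.
\item Either $E$ and $F$ are completely isometric, or neither of them is completely isometric to a row or a column space.
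\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and Proposition \ref{prop:row} shows that (1) implies (3). Write $E\sim F$ when (2) holds, and write $\oplus$ for $\oplus_\infty$. It remains to prove that $E\sim F$ when neither space is a row or a column space. By symmetry, it suffices to show that $E\sim E\oplus F$.

If $E$ has a summand $M_{p,q}$ with $p,q\ge2$, we adjoin the summands of $F$ one at a time, using Example \ref{ex:one} and Theorem \ref{thm:absorb}.

Otherwise $E$ has at least two summands. Example \ref{ex:two} then gives a rigid family of some shape $(a,b)$ with $a,b\ge2$, which serves for both $E$ and $E\oplus F$. Using Theorem \ref{thm:absorb} for the outer equivalences and the first case for the middle one, we get
\[
E\sim E\oplus M_{a,b}\sim E\oplus M_{a,b}\oplus F\sim E\oplus F .\qedhere
\]
\end{proof}

The following consequence shows that weak-$*$ continuity cannot be omitted from Theorem \ref{thm:rigid}, nor from \cite[Corollary 9.4, Theorem 9.5 and Corollary 9.6]{SSSS}. This is so even for completely isometric isomorphisms and full balls.

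\begin{corollary}
The algebras $H^\infty(\fD_d)$, $d\ge2$, are all completely isometrically isomorphic, but no two of them are weak-$*$ homeomorphically isomorphic. In particular, $H^\infty(\fD_2)$ carries infinitely many mutually non-isomorphic dual operator algebra structures.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:class} and \ref{thm:rigid}.
\end{proof}

Shamovich \cite{Sham} recently proved that the automorphism group of $H^\infty(\fB_d)$ is generated by the inner and the conformal automorphisms. Away from rows and columns, the automorphisms of the algebra need not even act on the similarity envelope.

\begin{corollary}
Let $E$ be a finite-dimensional injective operator space which is neither a row nor a column space. Then $H^\infty(\bB_E)$ has a completely isometric automorphism $\alpha\ne\operatorname{id}$ that fixes every polynomial. This automorphism is not weak-$*$ continuous, and $\Phi_X\circ\alpha$ is not a point evaluation for some $X\in\bB_E$.
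\end{corollary}

\begin{proof}
By Section \ref{sec:examples}, $E$ admits a rigid family. Each of the variables $Z_i$ and $W_k$ is the transfer function of a colligation with state operator $0$. Such a colligation is reduced: a copy $J$ of $A_k$ in $0$ satisfies $J^+A_k=0$, and $J$ is a multiple of an isometry by Lemma \ref{lem:copy}, so $J=0$. Hence the entries of all the variables lie in $\cR$.

Interchanging $W_1$ and $W_2$ is therefore a nontrivial completely isometric automorphism of $\cR$ that fixes the entries of $Z$. Let $\alpha$ be its conjugate by $\Gamma$. The polynomials are weak-$*$ dense, so $\alpha$ is not weak-$*$ continuous. If $\Phi_X\circ\alpha$ is a point evaluation, then testing on the coordinates shows that it equals $\Phi_X$. Since $\alpha\ne\operatorname{id}$, this cannot happen for every $X\in\bB_E$.
\end{proof}

\end{document}
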